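\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}

\title{On Envy-Free Cake Cutting Beyond Additivity:\\ From Polynomial Protocols to No Finite Protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study envy-free division of an entire cake among $n$ agents, when a share may consist of any finite number of intervals. Three facts are known: (i) an envy-free allocation exists for all continuous monotone valuations; (ii) for additive valuations, a finite protocol finds one in the Robertson--Webb model, and polynomially many queries are now known to suffice; (iii) the protocols that achieve this rely on additivity. We ask whether additivity is needed.

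We prove that it is. For every $n\ge3$, no finite protocol finds a complete envy-free allocation, even if $n-1$ agents are additive and the valuation of the last agent is the maximum of two additive valuations. The same is true for submodular valuations, even if the agents share one additive valuation and differ only in a publicly known concave function of length. Both results hold for valuations arbitrarily close to uniform, for protocols with no bound on their number of queries, and when an agent can be asked to equalize up to $n$ bundles in one query. They also hold for randomized protocols: on a suitable random instance, every protocol succeeds with probability zero.

As a consequence, envy-free division with a secretive agent has no finite protocol, even for additive valuations and disconnected shares. Finally, for fixed $n\ge3$, one non-additive agent raises the deterministic query complexity of $\delta$-envy-freeness from a constant to $\Omega(\log(1/\delta)/\log\log(1/\delta))$.
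\end{abstract}

\section{Introduction}

In the cake-cutting problem, which goes back to Steinhaus~\cite{Ste48}, the interval $[0,1]$ must be shared among $n$ agents who value its parts differently. An allocation is \emph{envy-free} if nobody prefers another agent's share to her own, and \emph{complete} if nothing is thrown away. Complete envy-free allocations exist in great generality: it is enough that the valuations are continuous and that agents prefer some cake to none~\cite{Str80,Woo80,Su99}.

Finding such an allocation is harder. In the query model of Robertson and Webb~\cite{RW98,WS07}, no finite protocol can do so if every share must be an interval~\cite{Str08}. Once shares may be disconnected, there is a long line of positive results. The Selfridge--Conway procedure handles three agents. Brams and Taylor~\cite{BT95} gave a finite protocol for every $n$, and Aziz and Mackenzie~\cite{AM16} gave one whose number of queries is bounded in terms of $n$. In 2026 the bound became single-exponential~\cite{YB26}, then polynomial in expectation~\cite{MS26,FH26}, and then polynomial in the worst case~\cite{Azi26}.

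These protocols assume that valuations are additive, and they use the assumption in the same way. They allocate part of the cake without envy, divide what is left, and merge the results. Merging preserves envy-freeness because values add up. Yet additivity plays no role in the existence theorem, and it excludes preferences as common as diminishing returns, or a choice between two uses of a plot of land. For general monotone valuations, the known algorithms for dividing the whole cake are approximate~\cite{DQS12,HR23,FHLT26}.

In this paper we ask whether exact and complete envy-free division remains possible without additivity. To our knowledge this was open even for three agents, and even for protocols with no bound on their number of queries.

\subsection{Our contributions}

We answer the question in the negative, for every $n\ge3$. Our main result, Theorem~\ref{thm:main}, rules out finite protocols in each of two settings.
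\begin{enumerate}
\item All agents but one are additive. The valuation of the last agent is the maximum of two additive valuations, which is the simplest kind of XOS valuation.
\item All agents are submodular. Each valuation is a common additive valuation plus a publicly known concave function of the length of the share.
\end{enumerate}
In both settings, all marginal values are within a factor $1\pm\eps$ of length, for any $\eps>0$ fixed in advance. The protocol may be randomized and may use any finite number of cuts.

Without additivity, some care is needed in choosing the queries. An agent cannot divide a piece into equal parts by cutting off prescribed values, because she does not know in advance what the parts will be worth. A lower bound that exploited only this would say little. We therefore let a protocol evaluate arbitrary pieces, and ask any agent to distribute a piece among up to $n$ bundles so as to equalize them. With these queries, cut-and-choose works for any two agents, and so does the obvious protocol when $n-1$ agents have the same valuation. In particular, the condition $n\ge3$ is tight.

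In Section~\ref{sec:relations} we show that, in our instances, envy-freeness forces exact ties. Consider three agents and a measure $\nu$, and write $|S|$ for the length of $S$. Let
\[
V_1(S)=\tfrac23|S|+\tfrac13\nu(S),\qquad V_2(S)=\tfrac13|S|+\tfrac23\nu(S),\qquad V_3(S)=\max\{|S|,\nu(S)\}.
\]
Take any partition into three pieces, sorted by $\nu(S)-|S|$. There are two assignments of maximum welfare. In one, agent 3 takes the last piece. In the other, she takes the first piece, and the other two agents each move up by one. If some assignment is envy-free, then both of these are. Agent 1 must therefore be exactly indifferent between the first two pieces, and agent 2 between the last two. This holds for \emph{every} partition, so additional cuts create no slack.

In Section~\ref{sec:lower} we prove that no protocol can meet these equations. Every boundary between two shares occurs in at least two of them, and these two concern different measures. A cut made by one agent can be chosen to satisfy one equation, but it satisfies both only by coincidence. We draw $\nu$ at random so that such coincidences have probability zero. Most of the work goes into equalization queries, which place several cuts at once. Corollary~\ref{cor:secretive} applies the result to a purely additive problem, division with a secretive agent.

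Finally, in Section~\ref{sec:relax} we show that the difficulty survives approximation. For fixed $n\ge3$, a deterministic protocol needs $\Omega(\log(1/\delta)/\log\log(1/\delta))$ Robertson--Webb queries to bring envy below $\delta$ when one agent is non-additive (Theorem~\ref{thm:approx}). For additive agents, the number of queries does not depend on $\delta$. We leave open whether a \emph{single} submodular agent is enough to rule out finite protocols, and whether the $\log\log$ factor can be removed.

\subsection{Related work}

For additive valuations and disconnected shares, Aziz~\cite{Azi26} finds a complete envy-free allocation with $O(n^6\log n)$ queries. Procaccia~\cite{Pro09} proved a lower bound of $\Omega(n^2)$, which Farhadi and Hajiaghayi~\cite{FH26} extended to randomized protocols. The latter paper also rules out bounded protocols for additive valuations of mixed sign, with unbounded positive and negative parts. Our valuations are monotone and nearly uniform, and we rule out unbounded protocols as well.

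The closest impossibility result is Stromquist's~\cite{Str08}, which concerns connected shares. Work on non-additive valuations has also concentrated on connected shares. For monotone valuations, $\delta$-envy-free connected allocations can be found with $\mathrm{polylog}(1/\delta)$ queries for three~\cite{DQS12}, four~\cite{HR23} and five~\cite{FHLT26} agents. Lower bounds for connected shares~\cite{BN22,HR23,HMR26} do not apply when the protocol may use extra cuts.

Several fairness notions are known to be unattainable with any number of cuts because they demand exact equalities. Examples are exact division~\cite{RW98} and equitability~\cite{PW17}. Our proof follows the outline of these results: we show that no allocation built from the cuts made so far satisfies the required equations. The bound in Theorem~\ref{thm:approx} has the same form as that of Procaccia and Wang~\cite{PW17} for approximate equitability. Mehra and Psomas~\cite{MP25} force an exact division for a strengthening of proportionality. They include an agent whose valuation is the average of two others, and add up fairness constraints until all of them are tight. Lemma~\ref{lem:ties} applies this technique to envy-freeness. It also uses a standard fact from rent division, that envy-freeness is preserved by every welfare-maximizing reassignment~\cite{Sve09,GMPZ17}.

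Woodall~\cite{Woo80} proved that an envy-free division can be prepared without consulting one of the agents; see also Asada et al.~\cite{AFP18}. Algorithms for this secretive setting are known for proportionality~\cite{Che19} and for approximate envy-freeness~\cite{ABR19}.

\section{Preliminaries}\label{sec:prelim}

The cake is $[0,1]$, and the agents are $1,\dots,n$. A \emph{piece} is a finite union of intervals, possibly empty. We ignore differences in finitely many points. We write $|S|$ for the length of a piece $S$, and $x^+=\max\{x,0\}$.

A \emph{valuation} $V$ assigns a number to every piece, with $V(\emptyset)=0$. For $0<\eps<1$, it is \emph{$\eps$-uniform} if
\[
(1-\eps)|T|\le V(S\cup T)-V(S)\le(1+\eps)|T|\qquad\text{for all disjoint pieces }S,T.
\]
All valuations in our proofs are $\eps$-uniform, and hence continuous and strictly increasing. A valuation is \emph{additive} if $V(S\cup T)=V(S)+V(T)$ for all disjoint $S,T$. It is \emph{submodular} if $V(S\cup T)+V(S\cap T)\le V(S)+V(T)$ for all $S,T$.

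\subsection{Robertson--Webb Model}

An \emph{ordered piece} $K$ is a list of disjoint intervals, each read from left to right. For $0\le s\le t\le|K|$, let $K[s,t]$ be the part of $K$ between positions $s$ and $t$, measured by length. A protocol may ask any agent $i$ the following queries, in which $B,B_1,\dots,B_k$ are pieces disjoint from $K$.
\begin{enumerate}
\item $\textsc{Eval}_i(S)$ returns $V_i(S)$, for any piece $S$.
\item $\textsc{Cut}_i(B,K,v)$ returns the position $t$ with $V_i(B\cup K[0,t])=v$, or reports that there is none.
\item $\textsc{Equalize}_i(B_1,\dots,B_k;K)$, for $2\le k\le n$, returns positions $0=t_0\le\dots\le t_k=|K|$ with the following property. Among the $k$ bundles $B_j\cup K[t_{j-1},t_j]$, every bundle with $t_{j-1}<t_j$ has the minimum value to agent $i$.
\end{enumerate}
The classical model~\cite{RW98,WS07} has only the first two queries, with $S$ and $K$ intervals and $B=\emptyset$. If all the $B_j$ are empty, the third query cuts $K$ into $k$ parts of equal value.

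An answer to \textsc{Equalize} exists. Top up the bundles in order to a common level, and raise the level until $K$ is used up. The answer is also unique. Given two different answers, some segment of the first strictly contains the corresponding segment of the second, and vice versa. Each answer would then have a strictly larger minimum value than the other.

A \emph{protocol} draws a random seed and then repeatedly either asks a query or outputs an allocation. Its next action is a Borel function of the seed and of the answers so far. It may compute with arbitrary real numbers, and the endpoints that it uses need not come from earlier answers. A run \emph{succeeds} if it outputs a complete envy-free allocation after finitely many queries. A \emph{finite protocol} for a class of instances succeeds on each of them; its number of queries may depend on the instance.

\subsection{Fairness notions}

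An \emph{allocation} is a tuple $A=(A_1,\dots,A_n)$ of disjoint pieces. It is \textbf{complete} if the pieces cover $[0,1]$. It is \textbf{$\delta$-envy-free} if $V_i(A_i)\ge V_i(A_j)-\delta$ for all $i,j$, and \textbf{envy-free} if this holds with $\delta=0$. A partition of the cake into $n$ pieces is \textbf{secretive envy-free} for agents $1,\dots,n-1$ if, whichever piece is set aside, the other pieces can be assigned to these agents so that each receives a piece that she values most among all $n$.

\section{Relations Between Envy-Freeness and Exact Ties}\label{sec:relations}

In this section we define the hard instances and describe their envy-free allocations. Fix $n\ge3$ and $0<\eps<1$, and let $\alpha=\eps/(2n)$. Call $F:[0,1]\to\mathbb R$ \emph{admissible} if $F(0)=0$, $F(1)=1$, and $F(x)-x$ is $(\eps/2)$-Lipschitz. Let $\nu$ be the measure with $\nu([a,b])=F(b)-F(a)$.

\begin{definition}[The instances $\X(F)$ and $\Y(F)$]
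In $\X(F)$,
\[
V_i(S)=\frac{(n-i)|S|+i\,\nu(S)}{n}\quad(i<n),\qquad V_n(S)=\max\{|S|,\nu(S)\}.
\]
In $\Y(F)$,
\[
V_i(S)=\nu(S)+\alpha\bigl(i|S|-(n|S|-1)^+\bigr)\quad(i<n),\qquad V_n(S)=\nu(S).
\]
\end{definition}

All of these valuations are $\eps$-uniform. In $\X(F)$, only agent $n$ is non-additive. In $\Y(F)$, each valuation is $\nu$ plus a concave function of length, and is therefore submodular. The protocol may be told everything except $F$.

To treat the two families together, define additive functions $P$ and $Q$ by
\[
(P,Q)=\Bigl(|S|,\ \frac{\nu(S)-|S|}{n}\Bigr)\ \text{ in }\X(F),\qquad (P,Q)=\bigl(\nu(S),\ \alpha|S|\bigr)\ \text{ in }\Y(F).
\]
In both cases, $P$ and $Q$ are linearly independent linear forms in $(|S|,\nu(S))$. For an integer $m$, let $L_m=P+mQ$, and call $m$ its \emph{slope}. Then, for $i<n$,
\begin{equation}\label{eq:slopes}
\begin{aligned}
&V_i=L_i, && V_n=\max\{L_0,L_n\} &&\text{in }\X(F),\\
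&V_i=\min\{L_i,\,L_{i-n}+\alpha\}, && V_n=L_0 &&\text{in }\Y(F).
\end{aligned}
\end{equation}
Thus each agent uses at most two slopes, and her slopes are congruent modulo $n$.

\begin{definition}[Chain]
A \emph{chain} is an ordered partition $(T_1,\dots,T_n)$ of the cake into pieces such that, for some integer $r$ with $1-n\le r\le0$,
\begin{equation}\tag{$E_j$}
L_{r+j}(T_j)-L_{r+j}(T_{j+1})=0\qquad\text{for }j=1,\dots,n-1.
\end{equation}
The \emph{slope} of the equation $E_j$ is $r+j$.
\end{definition}

\begin{theorem}\label{thm:chain}
In both $\X(F)$ and $\Y(F)$, the pieces of every complete envy-free allocation can be ordered so as to form a chain.
\end{theorem}

Let $z(S)=Q(S)$ in $\X(F)$, and let $z(S)=Q(S)-\alpha/n$ in $\Y(F)$. In both cases, the values of $z$ on the $n$ pieces of any partition add up to zero. The theorem rests on the following lemma, whose approximate form is used in Section~\ref{sec:relax}.

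\begin{lemma}\label{lem:ties}
Let $S_1,\dots,S_n$ be the pieces of a complete $\delta$-envy-free allocation in $\X(F)$ or $\Y(F)$, sorted so that $z(S_1)\le\dots\le z(S_n)$. Then
\[
|V_i(S_i)-V_i(S_{i+1})|\le n\delta\quad(i<n),\qquad |V_n(S_n)-V_n(S_1)|\le n\delta.
\]
\end{lemma}

\begin{proof}
Let $U=P$ in $\X(F)$, and let $U=P-nz^+$ in $\Y(F)$. In both families there are constants $c_i$ such that
\[
V_i=U+iz+c_i\quad(i<n),\qquad V_n=U+nz^+.
\]
Indeed, $c_i=0$ in $\X(F)$ and $c_i=i\alpha/n$ in $\Y(F)$. The terms $U$ and $c_i$ contribute the same amount to the welfare of every assignment of the pieces to the agents, so we drop them when comparing assignments.

Write $z_j=z(S_j)$. Since $\sum_jz_j=0$, we have $z_1\le0\le z_n$ and
\[
W:=\sum_{j=1}^n j\,z_j=\sum_{j=1}^n(j-1)\,z_j.
\]
In any assignment, agent $n$ multiplies the $z$-value of her piece by $0$ or by $n$. The $n$ multipliers are therefore a permutation of $0,\dots,n-1$ or of $1,\dots,n$. By the rearrangement inequality, the welfare is at most $W$.

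Two assignments attain $W$. The first gives $S_i$ to agent $i$ for every $i$. The second gives $S_{i+1}$ to agent $i$ for $i<n$, and gives $S_1$ to agent $n$.

Now return to the actual values, and let $M_i=\max_jV_i(S_j)$. The given allocation has welfare at least $\sum_iM_i-n\delta$, and so do the two optimal assignments. No agent $i$ can receive more than $M_i$. Hence, in each of the two assignments, agent $i$ receives a value in $[M_i-n\delta,M_i]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Apply Lemma~\ref{lem:ties} with $\delta=0$. In $\X(F)$, the partition $(S_1,\dots,S_n)$ is a chain with $r=0$.

In $\Y(F)$, choose $s\in\{1,\dots,n-1\}$ with $z(S_s)\le0\le z(S_{s+1})$. For $i<s$, both $S_i$ and $S_{i+1}$ have length at most $1/n$, so $L_i(S_i)=L_i(S_{i+1})$. For $s<i<n$, both have length at least $1/n$, so $L_{i-n}(S_i)=L_{i-n}(S_{i+1})$. Agent $n$ gives $L_0(S_n)=L_0(S_1)$. Hence $(S_{s+1},\dots,S_n,S_1,\dots,S_s)$ is a chain with $r=s-n$.
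\end{proof}

We also need to know how a single point enters the equations of a chain. Suppose that $T_a$ lies immediately to the left of a point $y$, and $T_b$ immediately to its right. Call $y$ a \emph{boundary} if $a\ne b$. The pair $(y,F(y))$ is added to $(|T_a|,\nu(T_a))$ and subtracted from $(|T_b|,\nu(T_b))$. Its contribution to the left side of $E_j$ is therefore $\kappa_j\,\ell_{r+j}(y,F(y))$. Here $\ell_m$ is the linear form on $\mathbb R^2$ that defines $L_m$, and
\[
\kappa_j=\chi_j(a)-\chi_j(b),\qquad\text{where }\chi_j(j)=1,\quad\chi_j(j+1)=-1,\quad\chi_j=0\text{ otherwise}.
\]
We say that $E_j$ \emph{involves} $y$ if $\kappa_j\ne0$. No equation involves a point that is not a boundary.

\begin{claim}\label{claim:incidence}
Let $y$ be a boundary between $T_a$ and $T_b$.
\begin{enumerate}
\item[(i)] At least two equations involve $y$.
\item[(ii)] If $n\ge4$ and exactly two equations involve $y$, then these two equations determine $\{a,b\}$.
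\item[(iii)] If $n=3$, then $\kappa_1/\kappa_2$ and $\kappa_2/\kappa_1$ belong to $\{1,-2,-\frac12\}$.
\end{enumerate}
\end{claim}

\begin{proof}
View $E_j$ as the edge $\{j,j+1\}$ of a path on $n$ vertices. It involves $y$ exactly when it meets $\{a,b\}$, and any two vertices meet at least two edges. For $n\ge4$, the pairs that meet exactly two edges are $\{1,2\}$, $\{n-1,n\}$ and $\{1,n\}$. They meet the three different sets $\{E_1,E_2\}$, $\{E_{n-2},E_{n-1}\}$ and $\{E_1,E_{n-1}\}$. For $n=3$, the vector $(\kappa_1,\kappa_2)$ is $\pm(2,-1)$, $\pm(1,1)$ or $\pm(-1,2)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we prove the main theorem and derive its consequence for secretive division.

\begin{theorem}\label{thm:main}
For every $n\ge3$ and $0<\eps<1$, there is a distribution over admissible functions $F$ such that every protocol succeeds on $\X(F)$ with probability zero, and on $\Y(F)$ with probability zero. In particular, there is no finite protocol for complete envy-free division in either of the following classes of $\eps$-uniform instances:
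\begin{enumerate}
\item[(i)] $n-1$ valuations are additive, and one is the maximum of two additive valuations;
\item[(ii)] all valuations are submodular.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix one of the two families and a protocol. We first define the distribution. For each open interval $I\subseteq(0,1)$ with rational endpoints, let $\tau_I(x)$ be the distance from $x$ to $[0,1]\setminus I$. This function is $1$-Lipschitz, positive on $I$, and zero elsewhere. Choose numbers $c_I>0$ with $\sum_Ic_I\le\eps/2$. Let the $\xi_I$ be independent and uniform in $[-1,1]$, and put
\begin{equation}\label{eq:random}
F(x)=x+\sum_Ic_I\,\xi_I\,\tau_I(x).
\end{equation}
This function is always admissible.

Next, we divide a run into \emph{steps} and keep a finite set of \emph{known points}, which is initially $\{0,1\}$. Before a query is answered, the endpoints of the pieces that it mentions become known, one point per step. The answer is a further step, in which any cut points that it specifies become known. Before the output, the endpoints of its pieces become known, again one point per step. A \emph{cell} is an interval between consecutive known points.

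\begin{claim}\label{claim:local}
Fix the seed. If an admissible function $F'$ agrees with $F$ at all the points known after step $t$ of the run on $F$, then the runs on $F$ and $F'$ coincide through step $t$.
\end{claim}

\begin{proof}
The two instances give the same values to all pieces whose endpoints are known. The validity of an answer depends only on such values, and each query has exactly one valid answer. The claim follows by induction on the steps.
\end{proof}

Call a set of known points \emph{solvable} if some chain has all its endpoints in the set. The set $\{0,1\}$ is not solvable. If one piece is the whole cake and the others are empty, then some equation compares the whole cake with an empty piece, whereas $L_m([0,1])>0$ for all $|m|\le n$. By Theorem~\ref{thm:chain}, a successful run ends with a solvable set. It is therefore enough to prove that, with probability one, no step turns an unsolvable set into a solvable one. The next claim shows that such a step requires a coincidence.

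\begin{claim}\label{claim:dimension}
Suppose that a step adds new points $y_1<\dots<y_s$ and turns an unsolvable set into a solvable one. Then the vector
\[
w=\bigl(y_1,F(y_1),\dots,y_s,F(y_s)\bigr)\in\mathbb R^{2s}
\]
lies in one of finitely many affine subspaces of dimension at most $s-1$. These subspaces depend only on $s$, on the run before the step, and on the values of $F$ at the old points.
\end{claim}

\begin{proof}
Take a chain whose endpoints are known after the step. At least one new point is a boundary, since otherwise the old set was already solvable.

There are finitely many possibilities for the order of the old and new points, for the assignment of cells to the pieces of the chain, and for $r$. If the step answers an \textsc{Equalize} query, there are also finitely many possibilities for which known point each cut is, and for which expression in~\eqref{eq:slopes} gives the value of each bundle. Fix all of these. The chain equations, and the equalities among the bundles of the query, are now affine equations in $w$. We show that their linear parts have rank at least $s+1$.

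If $s=1$, then at least two chain equations involve $y_1$, by Claim~\ref{claim:incidence}(i). Their slopes differ, so the rank is $2$. It remains to consider an answer to $\textsc{Equalize}_i$, which is the only kind of step that can add several points.

\paragraph{The equations of the query.}
List the bundles that receive a non-empty part of $K$, in the order of $K$. They all have the same value to agent $i$, and consecutive bundles are separated by a cut. Break the list at the cuts that are old points, and call the resulting sublists \emph{blocks}.

Consider a block $D_1,\dots,D_b$. It has $b-1$ new points, and no other block depends on them. Up to an additive constant, $V_i(D_h)=L_{m_h}(D_h)$, where $m_h$ is one of the slopes of agent $i$. The block supplies the $b-1$ equations $V_i(D_h)-V_i(D_{h+1})=0$. Their linear combinations are the expressions $\sum_h\lambda_hV_i(D_h)$ with $\sum_h\lambda_h=0$. The new point between $D_h$ and $D_{h+1}$ enters such an expression through the linear form
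\begin{equation}\label{eq:form}
\lambda_h\,\ell_{m_h}-\lambda_{h+1}\,\ell_{m_{h+1}}.
\end{equation}
If all these forms vanish, then comparing coefficients of $P$ shows that the $\lambda_h$ are equal, and hence zero. So the equations within the blocks are independent, and their total rank is $s$.

Suppose, for a contradiction, that adding the chain equations does not increase the rank. Fix a block in which one of the new points is a boundary. For each chain equation, the part that depends on the new points of this block equals the linear part of some expression $\sum_h\lambda_hV_i(D_h)$ with $\sum_h\lambda_h=0$. Let $m$ be the slope of the equation, and let $\kappa$ be its coefficient at the point between $D_h$ and $D_{h+1}$. Then~\eqref{eq:form} equals $\kappa\,\ell_m$. Comparing coefficients of $P$ and $Q$ gives
\begin{equation}\label{eq:lambda}
\lambda_h-\lambda_{h+1}=\kappa,\qquad \lambda_h(m_h-m)=\lambda_{h+1}(m_{h+1}-m).
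\end{equation}

\paragraph{Only two chain equations involve the block.}
Call a chain equation \emph{active} if it involves a new point of the block; its vector $\lambda$ is then non-zero. Call it \emph{native} if its slope is one of $m_1,\dots,m_b$, and \emph{foreign} otherwise. The slopes of a chain are $n-1$ consecutive integers, while the $m_h$ are congruent modulo $n$. Hence at most one equation is native.

For an active foreign equation,~\eqref{eq:lambda} gives $\lambda_h=C/(m_h-m)$ for some $C\ne0$. Since $\sum_h\lambda_h=0$, two different slopes $m',m''$ occur in the block. If they occur $b'$ and $b''$ times, then
\[
b'(m''-m)+b''(m'-m)=0.
\]
This determines $m$, so at most one foreign equation is active. Moreover, this equation involves exactly those points of the block at which $m_h\ne m_{h+1}$.

By Claim~\ref{claim:incidence}(i), there are therefore exactly two active equations, one native and one foreign, and both involve every boundary among the new points of the block. These boundaries are exactly the points at which the slope changes.

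\paragraph{The two equations are incompatible.}
Let $m'$ be the slope of the native equation, and let $\lambda$ be its vector. By~\eqref{eq:lambda}, $\lambda_h=0$ whenever $m_h=m''$. Also, $\lambda$ is constant on each maximal run of consecutive bundles of slope $m'$, because the points inside a run are not boundaries. As $\lambda$ is non-zero and sums to zero, it has opposite signs on two such runs.

The vector of the foreign equation takes one value $\beta'$ on the bundles of slope $m'$, and a different value $\beta''$ on the others. Consider a boundary at either end of a run $R$ of slope $m'$, and let $\lambda_R$ be the value of $\lambda$ on $R$. By~\eqref{eq:lambda}, the coefficients of the two equations at this boundary have the ratio
\begin{equation}\label{eq:ratio}
\frac{\kappa_{\mathrm{native}}}{\kappa_{\mathrm{foreign}}}=\frac{\lambda_R}{\beta'-\beta''}.
\end{equation}
Every run ends in a boundary on at least one side, so this ratio takes both signs within the block.

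If $n\ge4$, Claim~\ref{claim:incidence}(ii) shows that all these boundaries separate the same two pieces of the chain. The ratio depends only on this unordered pair, which is a contradiction.

If $n=3$, the block has at most three bundles. Their slopes must be $m',m'',m'$, and $\lambda=(\lambda_1,0,-\lambda_1)$. The two ratios in~\eqref{eq:ratio} are then negatives of each other. This contradicts Claim~\ref{claim:incidence}(iii), since no two of $1,-2,-\frac12$ sum to zero.
\end{proof}

It remains to show that the coincidence has probability zero.

\begin{claim}\label{claim:null}
With probability one, no step turns an unsolvable set into a solvable one.
\end{claim}

\begin{proof}
Fix $t$, $s$, and disjoint open intervals $I_1,\dots,I_s\subseteq(0,1)$ with rational endpoints. Let $\mathcal E$ be the event that step $t$ turns an unsolvable set into a solvable one, that its new points are $y_1<\dots<y_s$ with $y_j\in I_j$, and that no old point lies in any $I_j$. These countably many events cover the event in the claim. They are measurable because the protocol is Borel and the answers are unique solutions of closed conditions.

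Condition on the seed and on all coefficients in~\eqref{eq:random} other than $\xi=(\xi_{I_1},\dots,\xi_{I_s})$. Suppose that $\mathcal E$ occurs for some value of $\xi$. Changing $\xi$ does not change $F$ at the old points of that run. By Claim~\ref{claim:local}, the run before step $t$ is the same for every $\xi$, and so are the subspaces of Claim~\ref{claim:dimension}.

Let $F_0$ be the function obtained by setting $\xi=0$. Since the $I_j$ are disjoint, whenever $\mathcal E$ occurs we have
\[
\xi_{I_j}=\frac{F(y_j)-F_0(y_j)}{c_{I_j}\,\tau_{I_j}(y_j)}\qquad(j=1,\dots,s).
\]
This expresses $\xi$ as a fixed locally Lipschitz function of $w$, defined on the open set where $y_j\in I_j$ for all $j$. Such a function maps a subset of an affine subspace of dimension at most $s-1$ to a Lebesgue null set in $\mathbb R^s$. Hence $\mathcal E$ has conditional probability zero, and by Fubini's theorem it has probability zero.
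\end{proof}

This concludes the proof of Theorem~\ref{thm:main}.
\end{proof}

By Fubini's theorem, every randomized protocol also has a \emph{fixed} instance in each family on which it succeeds with probability zero. The theorem has the following consequence for additive valuations.

\begin{corollary}\label{cor:secretive}
For every $n\ge3$, no finite protocol finds a secretive envy-free partition for $n-1$ additive agents, even if the pieces may be disconnected.
\end{corollary}

\begin{proof}
Run such a protocol on agents $1,\dots,n-1$ of $\X(F)$. Ask agent $n$ to evaluate the $n$ pieces, and give her one that she values most. The other pieces can be assigned to the other agents without envy, and $n(n-1)$ evaluations suffice to find such an assignment. This is a finite protocol for $\X(F)$, contradicting Theorem~\ref{thm:main}.
\end{proof}

\section{Lower Bounds for Relaxations of Envy-Freeness}\label{sec:relax}

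In this section we allow envy up to $\delta$. We consider deterministic protocols that use \textsc{Eval}, \textsc{Cut}, and \textsc{Equalize} with two bundles. Since one query may mention many intervals, we count the distinct points, other than $0$ and $1$, that occur in the queries and their answers. A classical Robertson--Webb query contributes at most three points. The endpoints of the output are free.

\begin{theorem}\label{thm:approx}
Fix $n\ge3$ and $\eps=1/50$. If such a protocol finds a complete $\delta$-envy-free allocation of every instance $\X(F)$, and always uses at most $T$ points, then
\[
T=\Omega\left(\frac{\log(1/\delta)}{\log\log(1/\delta)}\right)\qquad\text{as }\delta\to0.
\]
\end{theorem}

The same bound holds for exactly envy-free allocations that may discard a length $\delta$ of cake. Giving the discarded part to any agent produces a complete $2\delta$-envy-free allocation.

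\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume that $T\ge1$. Write $H(x)=F(x)-x$ and $H(S)=\nu(S)-|S|$, so that $V_i(S)=|S|+\frac inH(S)$ for $i<n$. For an ordered partition $S=(S_1,\dots,S_n)$, let
\[
\rho(S)=\max_{i<n}|V_i(S_i)-V_i(S_{i+1})|.
\]
By Lemma~\ref{lem:ties}, some ordering of the output satisfies $\rho\le n\delta$.

The adversary starts with $H=0$. Whenever a new point becomes known, it adds to $H$ a $\gamma$-Lipschitz function that vanishes at all earlier known points, where $\gamma=1/(200T)$. Thus $H$ stays $\frac1{200}$-Lipschitz, and earlier answers stay valid by Claim~\ref{claim:local}. The adversary controls the potential
\[
\Phi=\sum_S\rho(S)^{-1/2},
\]
where the sum runs over all assignments of the current cells to $n$ ordered pieces. Initially $\Phi=n$.

\begin{claim}\label{claim:potential}
The adversary can ensure that each new point multiplies $\Phi$ by at most $300\,n^{3/2}\,T^{1/2}$.
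\end{claim}

\begin{proof}
Let $y_0$ be the point that would become known under the current function $H$. Let $p$ be a nearest known point, and let $d=|y_0-p|>0$. For $\theta$ uniform in $[0,1]$, put
\[
H_\theta(x)=H(x)+\theta\gamma\min\bigl\{d/2,\ (d-|x-y_0|)^+\bigr\}.
\]
The added function vanishes at the known points, and equals $\theta\gamma d/2$ on $J=[y_0-d/2,\,y_0+d/2]$. Let $y(\theta)$ be the new point under $H_\theta$, and let $h(\theta)=H_\theta(y(\theta))$.

If the protocol names the point, then $y(\theta)=y_0$. Otherwise the point is the answer to a \textsc{Cut} or a two-bundle \textsc{Equalize} query. Within its cell, it solves an equation $y+g(H_\theta(y))=0$, where $g$ is $1$-Lipschitz and does not depend on $\theta$. On $J$, the left side increases at rate at least $0.99$, and at $y_0$ it is within $\gamma d/2$ of zero. So $y(\theta)\in J$ in all cases, and $|y(\theta)-y(\theta')|\le|h(\theta)-h(\theta')|$. As $H$ is $\frac1{200}$-Lipschitz, it follows that
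\begin{equation}\label{eq:moves}
|h(\theta)-h(\theta')|\ge\tfrac13\gamma d\,|\theta-\theta'|.
\end{equation}

Fix an assignment $S$ of the new cells. Its \emph{parent} $S^0$ is obtained by giving the interval between $p$ and $y(\theta)$ to the piece that holds the rest of the old cell. Every assignment of the old cells is the parent of exactly $n$ assignments, and $\rho(S^0)$ does not depend on $\theta$.

If the new point is not a boundary of $S$, then $\rho(S)=\rho(S^0)$. In any case $|\rho(S)-\rho(S^0)|\le4d$, since the interval that moves has length at most $3d/2$. In particular, if $\rho(S^0)\ge8d$, then $\rho(S)\ge\rho(S^0)/2$.

Suppose that the new point is a boundary and that $\rho(S^0)<8d$. By Claim~\ref{claim:incidence}(i), two of the differences that define $\rho(S)$ have the form
\[
\kappa_i\Bigl(y(\theta)+\frac in\,h(\theta)\Bigr)+\text{constant},
\]
with $|\kappa_i|\ge1$ and different values of $i$. Eliminating $y(\theta)$ gives $|h(\theta)-h^*|\le2n\rho(S)$, for a number $h^*$ that does not depend on $\theta$. By~\eqref{eq:moves}, $\Pr[\rho(S)\le u]\le12nu/(\gamma d)$ for all $u>0$. Therefore
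\[
\mathbb E\bigl[\rho(S)^{-1/2}\bigr]\le2\sqrt{\frac{12n}{\gamma d}}\le20\sqrt{\frac n\gamma}\;\rho(S^0)^{-1/2}.
\]
The final bound also holds in the earlier cases. Summing over $S$, the expected new potential is at most $20n\sqrt{200nT}\,\Phi\le300\,n^{3/2}\,T^{1/2}\,\Phi$. The adversary picks a value of $\theta$ that does at least as well.
\end{proof}

When the protocol stops, every assignment $S$ of the cells therefore satisfies
\[
\rho(S)\ge\rho_T:=n^{-2}\,(300^2n^3T)^{-T}.
\]
The output $A$ may still split some cells among several agents. Round it by giving each cell to an agent who holds the largest length in it, and let $D$ be the total length that changes hands. If $D\le\rho_T/6$, then every ordering of $A$ has $\rho\ge\rho_T-3D\ge\rho_T/2$.

Suppose instead that $D>\rho_T/6$. Writing $C$ for a cell, we have
\[
\sum_{q=1}^n\sum_C\frac{|A_q\cap C|\cdot|C\setminus A_q|}{|C|}\ge D.
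\]
Choose an agent $q$ whose inner sum is at least $D/n$. Let $f$ be the indicator function of $A_q$ minus its average on each cell. For $\theta\in[0,1]$, add $\theta f/200$ to the density of $\nu$. The function $F$ remains admissible and is unchanged at the known points, so the output is still $A$. As $\theta$ varies, $H(A_q)$ covers an interval of length at least $D/(200n)$.

If an ordering $S$ of $A$ has $\rho(S)\le u$, then each difference $H(S_i)-H(S_{i+1})$ is within $nu$ of a number that depends only on the lengths of the pieces. Since $\sum_iH(S_i)=0$, this confines $H(A_q)$ to an interval of length $2n^2u$ that does not depend on $\theta$. For $u=D/(800\,n^3\,n!)$, the $n!$ intervals so obtained have total length at most $D/(400n)$. Hence, for some $\theta$, every ordering of $A$ has $\rho>u$.

In both cases $\delta\ge c_n\,\rho_T$, where $c_n>0$ depends only on $n$. Thus $\log(1/\delta)=O(T\log(2T))$, which proves the theorem.
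\end{proof}

\end{document}
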